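\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fr}{{\mathfrak r}}
\DeclareMathOperator{\lcm}{lcm}

\title{Primitive elements and dimension subloops over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, over any commutative ring, a primitive element of degree $n$ in
the graded algebra of a loop comes from the $n$th dimension subloop once it is
multiplied by an integer $e_n$, and we find the least such integer for every
$n$. Over the integers we also characterize the elements that come from the
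loop itself: it is enough to be group-like to an order quadratic in $n$, and
quadratic growth is necessary. The extremal examples are groups.
\end{abstract}

\maketitle

\section{Introduction.}

Filter the algebra of a group over a field by the powers of the augmentation
ideal. By Quillen's theorem \cite{Quillen}, the primitive elements of the
associated graded algebra are spanned by the successive quotients of the
dimension series. Mostovoy and P\'erez-Izquierdo \cite{MP} proved the same for
loops over fields of characteristic zero, with Sabinin algebras in place of Lie
algebras. The dimension subloops over such fields were then identified in
\cite{Mostovoy}.

Over the integers the statement fails already for groups. If $g$ generates a
group of prime order $p$, then $(g-1)^p$ is primitive and non-zero in degree
$p$, while the $p$th dimension subgroup is trivial. An integral form of
Quillen's theorem is known for filtrations with torsion-free quotients
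\cite[Theorem~1.3]{Hartl}; for the effect of torsion in abelian groups see
\cite{PV}.

Here we impose no condition on the loop or on the ring, and determine, in
each degree, the exact factor by which the theorem of \cite{MP} can fail. Over
the integers we then replace primitivity by a condition of higher order, for
which no factor is needed. Both results appear to be new even for groups.

The closest earlier work is that of Tursunbaev \cite{T}, who compares the
dimension series of a group with its lower central series and finds the sharp
exponent and a quadratic bound for that problem. He studies which group
elements become trivial in a truncated group ring, whereas we ask which
elements of the truncated ring come from the group. We borrow several of his
constructions; they are credited, and proved, where they occur.

\section{Weights and primitive elements.}

Let $L$ be a loop, $R$ a commutative unital ring and $I\subset RL$ the
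augmentation ideal. The power $I^m$ is spanned by the products of $m$ or more
elements of $I$, bracketed in any way, and $D_n=L\cap(1+I^n)$ is the $n$th
dimension subloop. Put $\I_n=I^n/I^{n+1}$, and let $\D_n\subseteq\I_n$ be the
$R$-span of the classes of $g-1$ with $g\in D_n$. For $R=\Z$ these classes
already form a subgroup, isomorphic to $D_n/D_{n+1}$.

Write $r_v$ for the right multiplication by $v$. For $g\in L$ and $a\in\Z$ the
operator $r_g^a$ permutes $L$, and on each $RL/I^m$ we have
\begin{equation}\label{binom}
r_g^a=\sum_{i\geq 0}\binom{a}{i}r_{g-1}^i.
\end{equation}

An element of $(RL)^{\otimes k}$ has \emph{weight at least $m$} if it lies in
the sum of the images of $I^{m_1}\otimes\dots\otimes I^{m_k}$ with
$\sum m_i\geq m$. Define linear maps $\Delta_k:I\to I^{\otimes k}$ and
$\mu_k:I^{\otimes k}\to I$ by
\[\Delta_k(g-1)=(g-1)^{\otimes k},\qquad
\mu_k(v_1\otimes\dots\otimes v_k)=((v_1v_2)\cdots)v_k.\]
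The $\Delta_k$ are the reduced iterates of the comultiplication
$\Delta g=g\otimes g$. Since $\Delta$ is multiplicative, they do not lower
weights, and neither do the $\mu_k$.

The class in $\I_n$ of $u\in I^n$ is \emph{primitive} if $\Delta_2u$ has weight
at least $n+1$. The same is then true of $\Delta_ku$ for all $k\geq2$. The
primitive classes form a submodule $\PP_n\supseteq\D_n$. Over a field this is
the usual notion for the bialgebra $\oplus\I_n$.

We shall also use the divided powers $\Gamma^kB$ of a module $B$, with the
universal maps $b\mapsto b^{[k]}$; see \cite{Roby}. For free $B$ they are the
symmetric tensors, and $b^{[k]}=b^{\otimes k}$. The algebra $\Gamma$ takes
direct sums to tensor products. If $q>1$ is a power of a prime $p$, then
$\Gamma^k(\Z/q)=\Z/qk_p$ and $b^{[k]}=b^k$, where $k_p$ is the $p$-part of $k$.
If $qB=0$, then $kq\,\Gamma^kB=0$. We write $\delta_k:I\to\Gamma^kI$ for the
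linear map with $\delta_k(g-1)=(g-1)^{[k]}$.

\section{The main theorems.}

Let $e_n=\lcm(1,\dots,n)$ if $n$ is prime, and $e_n=\lcm(1,\dots,n-1)$
otherwise. This sequence begins with $1,2,6,6,60,60,420,420,840$.

\begin{thm}\label{A}
For every loop and every commutative unital ring, $e_n\PP_n\subseteq\D_n$.
\end{thm}

Over a field of characteristic zero this is the main theorem of \cite{MP}.

\begin{thm}\label{B}
Let $L$ be a loop, $R=\Z$, $u\in I$ and $M=\lfloor(n+1)^2/4\rfloor$. Either of
the following conditions implies that $1+u$ is congruent modulo $I^{n+1}$ to an
element of $L$:
\begin{itemize}
\item[(a)] $\Delta_2u-u\otimes u$ has weight at least $2M$;
\item[(b)] $\delta_ku=u^{[k]}$ in $\Gamma^k(I/I^{d+1})$ whenever $kd\leq M$.
\end{itemize}
\end{thm}

Both conditions hold if $1+u\in L$. Hence, over $\Z$, a class in $\I_n$ belongs
to $\D_n$ if and only if it has a representative satisfying (a), and likewise
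for (b).

\begin{thm}\label{C}
Let $R=\Z$.
\begin{itemize}
\item[(i)] An integer $e$ such that $e\PP_n\subseteq\D_n$ for all groups is a
multiple of $e_n$.
\item[(ii)] For each prime $p\leq n$ there are a group $G$ and $u\in I^n$ with
$1+u\notin G+I^{n+1}$, such that $\Delta_2u-u\otimes u$ has weight at least
$p(n+1-p)$ and the equations in {\rm(b)} hold for $kd<p(n+1-p)$.
\end{itemize}
\end{thm}

Thus Theorem~\ref{A} is optimal for every $n$. The bound in (b) is optimal for
$n=2p-2$, $2p-1$ and $2p$, and asymptotically optimal by the prime number
theorem. The bound in (a) is asymptotically within a factor of two of the best
possible.

Each hypothesis in Theorems~\ref{A} and~\ref{B} is witnessed by finitely many
elements of $L$. In their proofs we may therefore assume that $L$ is finitely
generated, so that the groups $\Z L/I^m$ are finitely generated.

\section{Free loops and the proof of Theorem~\ref{A}.}

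Let $F$ be a finitely generated free loop and, for the moment, $R=\Z$. By the
Taylor formula of \cite[Section~4]{MP}, the ring $\oplus\I_nF$ is the free
non-associative ring on $\I_1F$. In particular, it is a torsion-free bialgebra.
The next proof uses the ordered monomials of Jennings and Hall, which were
adapted to loops in \cite{Mostovoy}.

\begin{lem}\label{free}
$\PP_nF=\D_nF$ over $\Z$.
\end{lem}

\begin{proof}
Choose $h_i\in D_{w_i}F$, with $w_1\leq\dots\leq w_t\leq n$, whose classes form
bases of $\D_1,\dots,\D_n$. Removing one leading term after another, we see
that every element of $F$ is congruent modulo $I^{n+1}$ to some
$r_{h_1}^{a_1}\cdots r_{h_t}^{a_t}(1)$. By \eqref{binom}, the elements
\[m_\alpha=r_{h_1-1}^{\alpha_1}\cdots r_{h_t-1}^{\alpha_t}(1)\]
span $\Z F/I^{n+1}$. Consider the class of $m_\alpha$ in degree
$\sum\alpha_iw_i$. It is killed by $\Delta_k$ for $k>\sum\alpha_i$. For
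$k=\sum\alpha_i$ it is sent to the symmetrization of the tensor product of its
factors. Hence these classes are linearly independent, and those of degree $n$
form a basis of $\I_n$. For the same reason a primitive combination of them
involves only those with $\sum\alpha_i=1$.
\end{proof}

A map from a loop to an abelian group has \emph{degree at most $d$} if its
linear extension kills $I^{d+1}$.

\begin{lem}\label{comp}
Let $A,B$ be abelian groups, and let $f:L\to B$ and $G:B^s\to A$ have degrees
at most $d$ and $k$. Then the linear extension of $G(fx_1,\dots,fx_s)$ to
$(\Z L)^{\otimes s}$ kills the elements of weight greater than $kd$.
\end{lem}

\begin{proof}
Pulling back, we may assume that $L=F$ and that $B=\Z F/I^{d+1}$, a free
abelian group. Then $G$ is a combination, with coefficients in $A$, of
integer-valued polynomials of degree at most $k$. So we may assume that $A=\Q$
and that $G$ is a monomial. Since $\Delta$ does not lower weights, the degree
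of a product of functions is at most the sum of their degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $L^{ab}$ be the group $I/I^2$ taken over $\Z$; it is a quotient of $L$.
Write $L^{ab}=\oplus\Z/q_i$, where $q_i=0$ is allowed, and choose a
homomorphism $F\to L$ sending the free generators to lifts of the generators of
these summands. Then $\I_nF\otimes R$ maps onto $\I_n(L,R)$. Let $\tilde u$ be
a lift of $u\in\PP_n(L,R)$.

On $I/I^{n+1}$, for the loop $F$ and rational coefficients, consider the
analogue of the Eulerian idempotent (see \cite{Reu}):
\[E=\sum_{k=1}^n\frac{(-1)^{k-1}}{k}\mu_k\Delta_k.\]
By \eqref{binom}, $r_g^t(1)$ is a polynomial in $t$ with derivative $E(g-1)$ at
zero. Its values at integers are group-like. Differentiating this identity, we
see that $\Delta_2E(g-1)$ has weight greater than $n$. Thus $E$ maps
$\I_nF\otimes\Q$ to primitive elements.

Suppose that $e_n=\lcm(1,\dots,n)$. Then $e_nE$ is integral, and maps $\I_nF$
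to $\D_nF$ by Lemma~\ref{free}. The image of $(e_nE)\tilde u$ in $\I_n(L,R)$ is
$e_nu$, since the terms with $k\geq2$ vanish on $u$. So $e_nu\in\D_n$.

In the remaining case $n=p^a$ with $p$ prime and $a\geq2$, and only the last
coefficient of $e_nE$ is not an integer. It equals $c/p$ with $c\in\Z$. For
$v\in\I_nF$ write
\[\Delta_nv=\sum_\alpha c_\alpha(v)s_\alpha\in(\I_1F)^{\otimes n},\]
where $s_\alpha$ is the sum of all words of multidegree $\alpha$ in the
generators $x_i$. If $\phi_i:F\to\Z$ are the exponent homomorphisms, then
$c_\alpha$ is induced by the function $\phi^\alpha=\prod\phi_i^{\alpha_i}$. Its
values are divisible by $\prod\alpha_i!$.

Write $p\mid\alpha$ if $p$ divides all the $\alpha_i$. Modulo $p$, the element
$(\sum x_i)^n$ of the tensor algebra lies in the free restricted Lie algebra.
So for $p\nmid\alpha$ we have $s_\alpha=\ell_\alpha+ps'_\alpha$, with
$\ell_\alpha$ a Lie element and $s'_\alpha$ integral. The $\mu_k$ form a
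coalgebra map from the tensor algebra, so $\mu_n\ell_\alpha$ is primitive. We
may thus replace the last term of $e_nE$ by
\[c\sum_{p\nmid\alpha}c_\alpha\cdot\mu_ns'_\alpha+
c\sum_{p\mid\alpha}(c_\alpha/p)\cdot\mu_ns_\alpha\]
and obtain an integral operator with values in $\D_nF$. Monomials of
multidegree $\alpha$ in $\I_n(L,R)$ are killed by
$q=\gcd\{q_i:\alpha_i>0\}$. So it remains to show that the functional
$c_\alpha$, respectively $c_\alpha/p$, sends $\tilde u$ to $qR$.

If $p\nmid\alpha$, write $\phi^\alpha=\phi_i\phi^\beta$ and put
$G(x,y)=\phi_i(x)\phi^\beta(y)$. If $p\mid\alpha$, then, as $n\geq2p$, we can
write $\phi^\alpha=\phi_i^p\phi_j^p\phi^\beta$; put
\[G(x,y)=\frac1p\bigl(\phi_i(x)^p-\phi_i(x)\bigr)
\bigl(\phi_j(y)^p-\phi_j(y)\bigr)\phi^\beta(y).\]
In both cases $G$ is integer-valued, vanishes if $x=1$ or $y=1$, and kills the
elements of weight greater than $n$. The function $G(x,x)$ induces the
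functional in question. Modulo $q$, the function $G$ is defined on
$L^{ab}\times L^{ab}$; in the second case this holds because each bracket is
divisible by $p$. Hence the value of the functional on $\tilde u$ is, modulo
$qR$, equal to $G(\Delta_2u)=0$.
\end{proof}

\section{Group-like elements.}

From now on $R=\Z$. We begin the proof of Theorem~\ref{B} with two reductions.

\begin{lem}\label{ab}
Condition {\rm(a)} implies condition {\rm(b)}.
\end{lem}

\begin{proof}
Let $kd\leq M$, $B=I/I^{d+1}$ and $1+u=\sum a_xx$. For a function $f$ on $B$
put $\int f=\sum a_xf(x-1-u)$, so that $\int1=1$ and $\int b=0$. Since
$(2k-1)d<2M$, Lemma~\ref{comp} and (a) give
\begin{equation}\label{mult}
\int G(b,b)=\iint G(b,b')
\end{equation}
for every $G$ of degree at most $2k-1$ on $B\times B$. As
$\delta_ku=\int(u+b)^{[k]}$, it suffices to show that $\int b^{[i]}=0$ for
$1\leq i\leq k$.

We use induction on $i$. Split $B$ into cyclic groups of infinite or prime
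power order. The components of $\int b^{[i]}$ that involve several summands,
or an infinite one, vanish by \eqref{mult}. What remains is
$\kappa=\int b^i\in\Z/qi_p$ for a summand $\Z/q$, with $q$ a power of $p$. If
$i\neq i_p$, both factors of $b^i=b^{i_p}b^{i-i_p}$ are defined modulo $qi_p$,
and \eqref{mult} applies again.

Let now $i=pr$ be a power of $p$. The functions $s=b^r$ and $t=b'^{\,r}$ are
defined modulo $qr$ and have integral zero. By \eqref{mult}, $\kappa$ vanishes
modulo $qr$, so $p\kappa=0$. Put
\[G=s^{p-1}t^p+(s^{p-1}-s^{2p-2})t.\]
At integer points both partial derivatives of $G$ with respect to $s$ and $t$
are divisible by $p$. Therefore $G$ is defined modulo $pqr$. It has degree at
most $(2p-1)r\leq2k-1$, and $G(b,b)=b^i$. Since $p$ divides
$s^{p-1}-s^{2p-2}$, integration over $b'$ gives $s^{p-1}\kappa$. Hence
$\kappa=\int s^{p-1}\kappa=0$, because $\int s^{p-1}$ vanishes modulo $p$.
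\end{proof}

\begin{lem}\label{closed}
If $\gamma\in L+I^{n+1}+p^eI$ for all primes $p$ and all $e$, then
$\gamma\in L+I^{n+1}$.
\end{lem}

\begin{proof}
We work in $\Z L/I^{n+1}$. The hypothesis and the conclusion are invariant
under the $r_g^{\pm1}$. So it suffices to show that if $\gamma\in1+I^k$ with
$k\leq n$, then the class of $\gamma-1$ lies in $\D_k$.

Fix $p$, and let $g_\nu\in L$ tend to $\gamma$ in the $p$-adic topology.
Suppose that all $g_\nu$ lie in $D_i$ with $i<k$. The $p$-adic topology of a
finitely generated abelian group induces that of any subgroup, so the classes
of $g_\nu-1$ tend to zero in $\D_i$. Thus there are $h_\nu\in D_i$ and
$a_\nu\to\infty$ with $r_{h_\nu}^{-p^{a_\nu}}(g_\nu)\in D_{i+1}$. By
\eqref{binom} these elements still tend to $\gamma$. We may therefore take
$g_\nu\in D_k$. Then the class of $\gamma-1$ lies in the $p$-adic closure of
$\D_k$ in $\I_k$. As $p$ is arbitrary, it lies in $\D_k$.
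\end{proof}

Fix a prime $p$ and put $S=\Z_{(p)}$. For an $S$-module $V$ let $T(V)$ be the
tensor algebra with primitive generators, and let
\[H(V)=T(\Gamma^+V),\qquad\Gamma^+V=\oplus_{k\geq1}\Gamma^kV.\]
We grade $H(V)$ by the degree in $V$ and make it a bialgebra by
$\Delta v^{[k]}=\sum v^{[i]}\otimes v^{[k-i]}$, where $v^{[0]}=1$. It contains
$T(V)$, and the series $\langle v\rangle=\sum_{k\geq0}v^{[k]}$ are group-like
in its completion. For $s=p,p^2,\dots$ let
\[\psi_s:H(V)\to H(\Gamma^sV)\]
be the bialgebra map that sends $v^{[ks]}$ to $(v^{[s]})^{[k]}$ and kills
$\Gamma^iV$ for $s\nmid i$. Thus
$\psi_s\langle v\rangle=\langle v^{[s]}\rangle$. Degrees in the target are also
counted in $V$.

\begin{prop}\label{key}
There is a natural degree-preserving linear map $\Phi:H(V)\to T(V)$, identical
on $T(V)$, with the following property. Let $B$ be a finite abelian $p$-group,
$X$ a product of series $\langle b\rangle^{\pm1}$ with $b\in B$, and $j\geq1$.
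Suppose that $\Phi X=1$ in degrees less than $j$, and that $\Phi\psi_sX=1$ in
degrees at most $j$ for all $s=p,p^2,\dots$. Then the component of degree $j$
of $\Phi X$ is a Lie element of $T(B)$.
\end{prop}

We postpone the proof to the next section and first derive the theorem. The
use of the free group on the underlying set, with a precision that decreases
as the tensor length grows, follows \cite[Sections~3 and~4]{T}.

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemmas~\ref{ab} and~\ref{closed}, we may assume (b), and need only show that
$1+u\in L+I^{n+1}+p^eI$ for given $p$ and $e$. For $1\leq j\leq n$ put
\[d_j=\lfloor M/j\rfloor,\qquad B_j=I/(I^{d_j+1}+p^{e+n-j}I).\]
Then $d_j\geq n+1-j$, and $B_j$ is a quotient of $B_l$ for $l\leq j$. If $s$ is
a power of $p$ and $sl\leq j$, then $sd_j\leq d_l$ and $s\leq p^{j-l}$. So, by
Lemma~\ref{comp},
\begin{equation}\label{factor}
\delta_s:I\to\Gamma^sB_j\quad\text{factors through }B_l.
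\end{equation}

In the associative algebra $\prod_{l\geq0}I^{\otimes l}$ let $[x]$ be the sum
of the unit and the tensor $x-1$ of length one. Let $\Theta$ be the group
generated by the $[x]$ with $x\in L$. Let $\delta$ be the homomorphism from
this algebra to the completion of $H(I\otimes S)$ that sends $v\in I$ to
$\sum_{k\geq1}\delta_kv$. Then $\delta[x]=\langle x-1\rangle$, and hence
$\psi_s\delta=H(\delta_s)\delta$. For $\theta\in\Theta$ put
\[\Omega=(1+u)\theta=1+\sum\Omega_l,\qquad\Phi\delta\Omega=1+\sum\lambda_l,\]
where $u$ is a tensor of length one and the subscript is the length. By
naturality, $\lambda_j-\Omega_j$ is an $S$-linear combination of the tensors
$(\Delta_{k_1}\otimes\dots\otimes\Delta_{k_l})\Omega_l$, $l<j$, with their
factors permuted.

We claim that $\theta$ can be chosen so that $\lambda_j=0$ in
$B_j^{\otimes j}$ for all $j\leq n$. Suppose that this holds for all indices
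less than $j$, and let $X$ be the image of $\delta\Omega$ in the completion of
$H(B_j)$. By (b), in degrees at most $j$ it agrees with
$\langle u\rangle\,\delta\theta$, a product of the kind considered in
Proposition~\ref{key}. We have $\Phi X=1$ in degrees less than $j$. The
component of $\Phi\psi_sX$ of positive degree $sl\leq j$ is
$\delta_s^{\otimes l}\lambda_l$, which vanishes by \eqref{factor}. Hence the
image of $\lambda_j$ in $B_j^{\otimes j}$ is that of a Lie element
$\ell\in I^{\otimes j}$. Some product of $j$-fold commutators in $\Theta$ has
the form $1-\ell+(\text{longer tensors})$. Multiplying $\theta$ by it leaves
$\lambda_1,\dots,\lambda_{j-1}$ unchanged and subtracts $\ell$ from
$\lambda_j$. This proves the claim.

Modulo $p^e$, each $\lambda_j$ with $j\leq n$ now has weight at least
$(d_j+1)+(j-1)\geq n+1$. By induction on $j$, so does each $\Omega_j$. Make
$\Z L/I^{n+1}$ a right module over $\prod I^{\otimes l}$ by letting $v\in I$
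act as $r_v$. Then $1\cdot\Omega=1+\sum\mu_j\Omega_j$ is congruent to $1$
modulo $p^eI$. So $1+u$ is congruent to $1\cdot\theta^{-1}$. This is an element
of $L$, since $[x]$ acts as $r_x$.
\end{proof}

\section{Proof of Proposition~\ref{key}.}

The construction of $\Phi$ is that of \cite[Lemma~3.1]{T}, rewritten with
divided powers in place of set partitions. The new point is the last step,
which deals with torsion.

Let first $V$ range over free $S$-modules of finite rank; we omit it from the
notation. Put $T_s=T(\Gamma^sV)$. It is a subalgebra of $H$, and a Hopf algebra
in its own right, with primitive generators. Given $\Phi$, set
\[\xi_s=\Phi\psi_s:H\to T_s,\qquad\rho_s=(1\otimes\xi_s)\Delta.\]
For $s=1,p,p^2,\dots$ let $C_s$ consist of those $x\in H$ with
$\rho_tx=x\otimes1$ for all powers $t>s$ of $p$, and put $C=C_1$. Each $C_s$ is
a direct summand of $H$, and $\Delta C_s\subseteq H\otimes C_s$. By
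cocommutativity, $C_s$ is a subcoalgebra.

We construct $\Phi$ degree by degree, so that $C$ is a subbialgebra and
$\Phi|_C$ is a bialgebra map. In degrees $0$ and $1$ it is the identity.
Suppose that it is defined in degrees less than $j$. Then $\xi_s$ and $C_s$ are
defined in degrees at most $j$, and we work in this range.

\subsection*{The algebra $C$ is free.}
For large $s$ we have $C_s=H$. Suppose that $s\geq p$ and that $C_s$ is a
subalgebra. The map $\xi_t\psi_s$ factors through $\xi_{st}$, so
$\psi_sC_s\subseteq C(\Gamma^sV)$. By induction, $\xi_s:C_s\to T_s$ is then a
bialgebra map. Moreover, $T_s\subseteq C_s$, and $\rho_s$ restricts to the
comultiplication of $T_s$. So $C_s$ is a right Hopf module over $T_s$, and its
coinvariants $C_{s/p}$ form a subalgebra. By the fundamental theorem on Hopf
modules, the multiplication $C_{s/p}\otimes T_s\to C_s$ is bijective. Its
inverse is $(P_s\otimes1)\rho_s$, where $P_s$ is $\rho_s$ followed by the
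antipode of $T_s$ and by the multiplication.

Descending on $s$, we obtain $H=C\otimes U$ with $U=T_pT_{p^2}\cdots$. The
operator $P=P_pP_{p^2}\cdots$ is the projection onto $C$ along $CU_+$, where
the subscript $+$ denotes the part of positive degree. Now $U$ is the sum of
those summands $\Gamma^{k_1}V\otimes\dots\otimes\Gamma^{k_l}V$ of $H$ for which
$k_1\leq\dots\leq k_l$ are powers of $p$ greater than $1$. So
$U\otimes\Gamma^+V=U_+\oplus W$, where $W$ is also a sum of summands of the
form $\Gamma^{k_1}V\otimes\dots\otimes\Gamma^{k_l}V$, and contains $V$. Since
$H_+=C\otimes U\otimes\Gamma^+V$, we get an isomorphism
\[C\otimes W\cong H_+/CU_+\cong C_+,\qquad c\otimes w\mapsto c\cdot Pw.\]
Thus $C$ is freely generated by $PW\cong W$.

\subsection*{The map $\Phi$.}
It suffices to define $\Phi$ on the generators of degree $j$, naturally and
compatibly with $\Delta$. We then extend it multiplicatively to $C$, and to $H$
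by $\Phi=\Phi P$. It is identical on $T(V)$, which is generated by $V=PV$.

Take a summand $\Gamma^{k_1}V\otimes\dots\otimes\Gamma^{k_l}V$ of $W$ of degree
$j$. Let $V$ have the basis $z_1,\dots,z_l$, and put
$x=P(z_1^{[k_1]}\otimes\dots\otimes z_l^{[k_l]})$. By the universal property of
divided powers, we only have to find $y\in T(V)$ of multidegree
$(k_1,\dots,k_l)$ with
\[\Delta_2y=(\Phi\otimes\Phi)\Delta_2x,\]
where $\Delta_k$ again denotes the reduced iterated comultiplication. A
rational solution exists, since $T(V)\otimes\Q$ is cofree among connected
cocommutative coalgebras.

Choose a multihomogeneous basis of the free Lie algebra, and let $\ell^\alpha$
be the corresponding Poincar\'e--Birkhoff--Witt basis of $T(V)$. Discarding the
Lie part of $y$, write $y=\sum_{|\alpha|\geq2}c_\alpha\ell^\alpha$. Then
$c_\alpha\binom{\alpha}{\beta}\in S$ for $0<\beta<\alpha$. One of these
binomial coefficients is prime to $p$, unless $\ell^\alpha=\ell^{p^a}$ for a
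single basis element $\ell$ and some $a\geq1$. In that case let $f:T(V)\to S$
be the coefficient of $\ell^{p^{a-1}}$. Then
\begin{equation}\label{multinom}
f^{\otimes p}\Delta_py=c_\alpha\frac{p^a!}{(p^{a-1}!)^p},
\end{equation}
and the fraction is $p$ times a unit. The left-hand side is the value at $x$
of the $p$th power of $f\Phi$ in the dual algebra of $H$.

Modulo $p$, the transpose of the $p$th power map is multiplicative. Checking
on $\Gamma^+V$, we see that it equals $H(\kappa)\psi_p$, where
$\kappa:\Gamma^pV\to V$ sends $z_i^{[p]}$ to $z_i$ and the other basis
monomials to zero. So the left-hand side of \eqref{multinom} is congruent
modulo $p$ to $fT(\kappa)\xi_px$. This is zero, as $x\in C_+$. Hence all
$c_\alpha$ lie in $S$, and $\Phi$ is constructed.

\subsection*{Modules with torsion.}
Tensor and divided powers commute with direct limits and reflexive
coequalizers. So the natural maps between their composites, and the identities
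among these maps, extend uniquely from free modules of finite rank to all
modules. This applies to $\Phi$, $\rho_s$ and $P$. It also applies to the
$p$-fold comultiplication, which by cocommutativity is a natural map
$\Delta^{[p]}:H\to\Gamma^pH$, and similarly for $T$. In particular, for all
modules
\[\Delta\Phi P=(\Phi\otimes\Phi)\Delta P,\qquad
\Delta^{[p]}\Phi P=\Gamma^p(\Phi)\Delta^{[p]}P.\]

Let $B$, $X$ and $j$ be as in the proposition, and work in degrees at most $j$.
Lifting $X$ to a free module shows that $\Delta X=X\otimes X$ and
$\Delta^{[p]}X=X^{[p]}$. By hypothesis $\rho_sX=X\otimes1$ for all $s$, so
$PX=X$. Hence $\Phi X=1+y$, with $y$ of degree $j$, satisfies
\[\Delta_2y=0,\qquad\Delta^{[p]}(1+y)=(1+y)^{[p]}.\]
Write $B$ as a sum of cyclic groups. Then $T(B)$ is the direct sum of the
cyclic groups generated by the $\ell^\alpha$. The order of $\ell^\alpha$, and
of $\ell^\beta\otimes\ell^{\alpha-\beta}$, is the least order of a generator of
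$B$ occurring in it. As before, $\Delta_2y=0$ leaves only Lie terms and terms
$c\,\ell^{p^a}$ in $y$. Take one of the latter, let $q$ be the order of $\ell$,
and let $f:T(B)\to\Z/q$ be the coefficient of $\ell^{p^{a-1}}$. Apply
$\Gamma^p(f)$ to the second equation. Since $f(1+y)=0$, the computation
\eqref{multinom} gives $pc=0$ in $\Gamma^p(\Z/q)=\Z/pq$. So $c=0$ in $\Z/q$,
and $y$ is a Lie element. \qed

\section{Proof of Theorem~\ref{C}.}

Both parts come from one construction, which produces a group from a
multilinear form. Throughout, $k>1$ is a power of a prime $p$, and
$S=\Z_{(p)}$.

\subsection*{Admissible forms.}
Let $V=V_0\oplus\dots\oplus V_r$ be a sum of rational vector spaces with fixed
finite bases, and let $\Lambda_0$ be the $S$-span of the basis of $V_0$. Basis
vectors are called letters, and their tensor products words. A word is
\emph{thin} if the last summand that contributes to it is not $V_0$ and
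contributes exactly one factor.

Given a linear form $\Psi$ on $V^{\otimes k}$, call two vectors
\emph{orthogonal} if $\Psi$ kills every product that has them in two different
places. Call $\Psi$ \emph{admissible} if it kills thin words and Lie elements,
maps $\Lambda_0^{\otimes k}$ to $S$, and makes each letter of $V_0$ orthogonal
to itself.

Let $\Psi$ be admissible, and let $d_1,d_2,\dots$ be a finite list of
self-orthogonal vectors, possibly with repetitions. The following device from
\cite[Section~5]{T} makes a pair $d_v,d_w$ orthogonal. Adjoin a new last
summand with letters $e_v,e_w$. For $A\subseteq\{v,w\}$ let $\pi_A$ be the
projection onto $V$ that sends $e_i$ to $-d_i$ if $i\in A$, and to $0$
otherwise. Replace $d_v,d_w$ by $d_v+e_v$, $d_w+e_w$, and replace $\Psi$ by
\[\pi_{\{v\}}^*\Psi+\pi_{\{w\}}^*\Psi-\pi_{\{v,w\}}^*\Psi.\]
This is an admissible extension of $\Psi$. Each of the three projections sends
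every vector of the new list to its old value or to zero, and kills the new
$d_v$ or $d_w$. So this pair becomes orthogonal, and no orthogonality in the
list is lost.

To \emph{orthogonalize} the list is to do this for every pair that is not
orthogonal at the start. Call a tensor \emph{$m$-heavy} if it is a rational
combination of thin words and of products with $m$ factors from the
orthogonalized list. We shall use the following observation:

\smallskip
$(*)$ \emph{a product of $m$ vectors of the original list, pairwise orthogonal
and with distinct indices, is $m$-heavy.}
\smallskip

Indeed, each new summand contributes to at most one of its factors, so
orthogonalization changes the product by thin words. Note also that a tensor
stays $m$-heavy when its factors are permuted or vectors of $V_0$ are inserted.

\subsection*{From forms to groups.}
Let $\beta_i\in\Z\Sigma_k$, $0<i<k$, be the sum of the $\binom ki$ permutations
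that give the component
$V^{\otimes k}\to V^{\otimes i}\otimes V^{\otimes(k-i)}$ of the
comultiplication. Suppose that we have an admissible form $\Psi$, an
orthogonalized list, and $\tau\in\Lambda_0^{\otimes k}$ with $\Psi(\tau)$ a
unit of $S$, such that:
\begin{itemize}
\item each $\beta_i\tau$ lies in $k\Lambda_0^{\otimes k}$ modulo $m$-heavy
tensors;
\item each letter $e$ of $V_0$ is $1$-heavy, and $e^{\otimes p}$ is $m'$-heavy.
\end{itemize}
Let $h\geq1$ and $n=h+k-1$. We construct a group and $u\in I^n$ such that the
order of $u$ in $\I_n/\D_n$ is divisible by $k$, while $\Delta_2u$ and
$u\otimes u$ have weight at least
\begin{equation}\label{bound}
\min(mh+k-m,\ m'h+p-m'+k-1).
\end{equation}

Let $\A$ be the tensor algebra of $V$ modulo tensors of length at least
$N=kh+1$. Let $c$ be a power of $p$ such that $c\Psi$ maps words to $S$. Choose
powers $1=t_0\ll t_1\ll\dots\ll t_r\ll Q$ of $p$, each sufficiently large in
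terms of the previous ones; this use of separated scales also comes from
\cite{T}. A \emph{constant} will mean a number independent of these choices.
For a letter $e\in V_s$ put
\[g_e=\exp e,\quad o_e=Q\quad(s=0);\qquad
g_e=\exp(pt_se),\quad o_e=cQ/t_s^2\quad(s>0).\]
The $g_e$ generate a free nilpotent group $\Pi\subset\A$, whose $S$-span is
$\A_S=S\Pi/I^N$. Before choosing $Q$, we fix an integer $Q_0>0$ such that all
$y_w=\exp(Q_0d_w)$ lie in $\Pi$.

Let $G_0$ be the finite $p$-group obtained from $\Pi$ by imposing
$g_e^{o_e}=1$, and let $\fr\subset\A_S$ be the ideal generated by the
$g_e^{o_e}-1$. The augmentation ideal of $\A_S/\fr$ is the integral quotient
$I/I^N$ of $G_0$. Give weight $1$ to all elements $g-1$ and weight $h$ to the
$y_w-1$, and let $J_i$ be the span of their products of total weight at least
$i$. For the moment, weights refer to this filtration.

Let $\kappa$ be a fixed $a$-heavy tensor of length $l$, and $K$ a constant. For
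suitable parameters,
\begin{equation}\label{heavy}
Q\kappa/K\in J_{ah+l-a}+\fr.
\end{equation}
For products with $a$ factors $d_w=Q_0^{-1}\log y_w$ this holds because $Q$ is
chosen last. For a thin word whose last summand is $V_s$, it holds because a
constant multiple of $o_e\log g_e$ lies in $\fr$, and $t_s/t_{s-1}^{l}$ is
large. The same estimate holds if $\kappa$ is cut in two and regarded as an
element of $\A\otimes\A$. We need it only for finitely many $\kappa$ and $K$.

Put $u=Q\tau/k$. By \eqref{heavy}, $u\in J_n+\fr$. The element $u$ is divisible
by $Q/\mathrm{const}$, and $I/I^N$ is killed by a constant multiple of $Q$, so
$u\otimes u$ has weight at least $N$. Up to terms of weight at least $mh+k-m$,
the tensor $\Delta_2u$ is an $S$-combination of terms $Qw$, with $w$ a word in
$k$ letters of $V_0$, cut in two. Expand $Qw$ in the variables $x_e=g_e-1$.
The monomials in which all $k$ exponents are less than $p$ have coefficients
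in $QS$, and $g_e^Q=1$ gives
\[Qx_e\in(Q/\mathrm{const})\,x_e^pS[x_e]+\fr.\]
So, modulo $\fr$, $Qw$ is a combination of products of
$(Q/\mathrm{const})x_e^p$ with at least $k-1$ further factors. Applying
\eqref{heavy} to $e^{\otimes p}$, we obtain \eqref{bound}.

To estimate the order of $u$, let $f:\A\to\Q$ be $\Psi/Q$ on tensors of length
$k$ and zero on other lengths. Let $\fa$ be the ideal of $\A$ spanned by the
tensors of length greater than $k$, the products with two factors $d_w$, and
the products containing the square of a letter of $V_0$. Then $f(\fa)=0$.
Counting the factors $y_w-1$, we see that $\fa$ contains $J_{n+1}$, as well as
the components of length less than $k$ of all elements of $J_n$.

Let $\fj$ be the ideal generated by the $o_et_se$ in the $S$-algebra generated
by the $t_se$, where $e\in V_s$ and $0\leq s\leq r$. Modulo $\fa$ this algebra
contains $\Pi$, and $\fr\subseteq\fj+\fa$. Moreover, $f(\fj)\subseteq S$.
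Indeed, on a product of the $t_ie$ whose last summand is $V_s$, with $s>0$, the
form $\Psi$ takes a value in $c^{-1}t_s^2S$, because it kills thin words; and
$cQ/t_s^2$ divides $o_e$ for all letters of that product.

Suppose that $ju\equiv g-1$ modulo $J_{n+1}+\fr$, with $j\in\Z$ and $g\in\Pi$.
Then the components of $g-1$ of length less than $k$ lie in $\fj+\fa$. So for
$i\geq2$ the component of length $k$ of $(g-1)^i$ lies in
$\fj^i+\fa\subseteq p^{i-1}\fj+\fa$, and $f((g-1)^i/i)\in S$. But $\log g$ is a
Lie element, so $f(\log g)=0$. Hence $f(g-1)\in S$, and therefore
$j\Psi(\tau)/k=f(ju)\in S$. Thus $k$ divides $j$.

It remains to turn the $J_i$ into powers of an augmentation ideal (compare
\cite[Lemma~6.1]{T}). Represent $u$ by an element of $\Z G_0$. Let
$G\subset G_0^{\Z}\rtimes\Z$ be generated by the constant sequences, the shift,
and the sequences $a\mapsto y_w^{\binom{a}{h-1}}$. Taking $h-1$ commutators
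with the shift shows that $y_w\in D_hG$, so $J_i\subseteq I(G)^i$. Conversely,
$G$ acts on the functions $\Z\to\Z G_0$ by shifts and left multiplications.
Let $M_i$ consist of the functions whose $l$th differences take values in
$J_{i+l}$ for all $l\geq0$. By the binomial formula and the Leibniz rule, the
generators of $G$ and their inverses preserve the $M_i$ and act trivially on
each $M_i/M_{i+1}$. Hence the map $g\mapsto(g\cdot1)(0)$, which retracts the
set $G$ onto $G_0$, sends $I(G)^i$ to $J_i$. So $u\in\Z G$ has all the
required properties.

\subsection*{Proof of (i).}
If $n$ is prime, the cyclic group of order $n$ shows that $n\mid e$. We must
show that every prime power $k<n$ divides $e$. Here $h=n+1-k\geq2$, so for
$m=2$ and $m'=1$ the bound \eqref{bound} is at least $n+1$. It suffices to
construct data with these values of $m$ and $m'$.

Let $\omega\in\Z\Sigma_k$ be the Dynkin element, which acts on tensors as the
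left-normed Lie bracket. Then $\omega^2=k\omega$ and $\beta_i\omega=0$. Let
$\chi(a)$ be the coefficient of the identity in $(k-\omega)a$. We have
$\chi(1)=k-1$ and $\chi(\omega a)=0$. Since the coefficient of the identity is
a trace, $\chi(a\beta_i)\in k\Z$ for $a\in\Z\Sigma_k$. So $\chi$ is integral on
the $\Sigma_k$-lattice
\[W=\Z\Sigma_k+\sum_i\Z\Sigma_k\,\beta_i/k.\]
Let the letters of $V_0$ be a basis of $W$ together with $x_2,\dots,x_k$, and
write $\mathbf x=x_2\otimes\dots\otimes x_k$. Put
\[\Psi(\sigma(w\otimes\mathbf x))=\chi(\sigma w)\qquad
(\sigma\in\Sigma_k,\ w\in W),\]
and let $\Psi$ vanish on all other words. This form is admissible. For
$\tau=1\otimes\mathbf x$ we have $\Psi(\tau)=k-1$, a unit.

For each $i\geq2$ and each letter $w\in W$ consider the tensor
\[a\otimes b-a'\otimes b'=x_i\otimes w-(1\,i)w\otimes x_i.\]
The form $\Psi$ kills every product that has it in two places. For each of
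these tensors adjoin a summand with letters $e,e'$. On a word with one $e$, one
$e'$ and all other letters in $V_0$, define $\Psi$ by substituting $a,b$ for
$e,e'$ and changing the sign. On the other new words let $\Psi=0$. The form
remains admissible.

In a word containing $e$ or $e'$ on which $\Psi\neq0$, neither $x_i$ nor a
letter of $W$ occurs. In no new word on which $\Psi\neq0$ does a letter of $W$
occur. It follows that the vectors $a+e$, $b+e'$, $a'+e$, $b'+e'$ are
self-orthogonal, that the first two are orthogonal, and that so are the last
two. Orthogonalize the list of all these vectors and all letters of $V_0$.
Since
\[(a+e)\otimes(b+e')-(a'+e)\otimes(b'+e')\]
differs from $a\otimes b-a'\otimes b'$ by thin words, the latter tensor is
$2$-heavy by $(*)$. The transpositions $(1\,i)$ generate $\Sigma_k$, so
$\sigma(w\otimes\mathbf x)\equiv\sigma w\otimes\mathbf x$ modulo $2$-heavy
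tensors for all $\sigma$. In particular,
$\beta_i\tau\equiv k(\beta_i/k)\otimes\mathbf x\in k\Lambda_0^{\otimes k}$. The
letters of $V_0$ are $1$-heavy by $(*)$. This proves (i).

\subsection*{Proof of (ii).}
We construct data with $k=m=m'=p$, for which \eqref{bound} equals
$ph=p(n+1-p)$. Our tensor $\tau$ is the one that serves as a multilinear form
in \cite[Section~5]{T}.

Define $v_0,\dots,v_{p-1}\in S$ by $v_0=0$ and $(p-1-b)v_{b+1}+(b+1)v_b=1$. For
a $(p-1)$-element subset $A\subset\{1,\dots,2p-2\}$ put $v(A)=v_b$, where
$b=|A\cap\{1,\dots,p-1\}|$. The sum of $v(A)$ over all $A$ containing a given
$(p-2)$-element set is $1$. Put
\[\tau=\sum v(\{i_2,\dots,i_p\})\,x_{i_1}\otimes\dots\otimes x_{i_p},\]
where $x_1,\dots,x_{2p-2}$ are basis vectors and the sum is over sequences of
distinct indices. Let $\phi_1,\dots,\phi_{2p-2}$ be the coordinates and
$\phi_0$ their sum. Contract $\tau$ with $\phi_i\otimes\phi_i$ in any two
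places. The result is $0$ for $i>0$. For $i=0$ it is $p-1$ times the sum of all
words of length $p-2$ without repeated letters. Consequently, all these
contractions kill $\sigma\tau-\tau$ for $\sigma\in\Sigma_p$, and
$\phi_0^{\otimes p}(\tau)=(p-1)(2p-2)!/p!$ is a unit.

Adjoin one-dimensional summands with letters $e_0,\dots,e_{2p-2}$ and
coordinates $\eta_i$. Let $\Psi_i$ be the symmetric form whose restriction to
the diagonal is
\[(\phi_i-\eta_i)^{p-1}(\phi_i+(p-1)\eta_i),\]
and put $\Psi=\Psi_0-\sum_{i>0}\Psi_i$. These polynomials have no term linear
in $\eta_i$, so $\Psi$ kills thin words. Also $\Psi(\tau)$ is a unit and
$\Psi(x_j^{\otimes p})=0$. The vectors $d(x)=x+\sum\phi_i(x)e_i$, with $x$ in
the span of the $x_j$, are killed by all $\phi_i-\eta_i$, so any two of them
are orthogonal. As the contractions vanish, $d^{\otimes p}(\sigma\tau-\tau)$
differs from $\sigma\tau-\tau$ by thin words.

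To make the letters of $V_0$ self-orthogonal, introduce letters $z_{ja}$ with
$1\leq a<p$, put $x_j=\sum_az_{ja}$, and let $V_0$ be the span of the $z_{ja}$.
On a word with a repeated letter $z_{ja}$ let $\Psi=0$. On any other word
replace each $z_{ja}$ by $x_j$, evaluate the old form, and divide by the unit
$\prod_j(p-1)!/(p-1-k_j)!$, where $k_j$ is the number of letters $z_{ja}$ in
the word. Summing over one place at a time, and using
$\Psi(x_j^{\otimes p})=0$, we see that the same rule holds when some of the
factors are vectors $x_j$. So the new form extends the old one and preserves
orthogonality. It is symmetric and admissible.

Orthogonalize the list made of $p$ copies of each $d(x_j)$ and $p$ copies of
each $z_{ja}$. By $(*)$, the tensors $z_{ja}^{\otimes p}$ and $\sigma\tau-\tau$
are $p$-heavy, and the $z_{ja}$ are $1$-heavy. Hence
$\beta_i\tau\equiv\binom pi\tau\in p\Lambda_0^{\otimes p}$ modulo $p$-heavy
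tensors, as required.

Finally, let $id<ph$. It suffices to check that $\delta_iu=u^{[i]}$ in
$\Gamma^iB$ for the $p$-group $B=I(G_0)/J_{d+1}$. If $i<p$, then $\Gamma^iB$
embeds in $B^{\otimes i}$, and for $i\geq2$ both sides vanish there, having
weight at least $ph>id$. If $i\geq p$, then $d<h$, so $u=0$ in $B$. Let $I_0$
be the augmentation ideal of the subgroup generated by the $g_e$ with
$e\in V_0$. By \eqref{heavy}, its image in $B$ is killed by $Q/K$, for any
constant $K$ prescribed in advance. So $\delta_iI_0$ is killed by $iQ/K$ in
$\Gamma^iB$. Since $u\in(Q/\mathrm{const})I_0+I^N$, and $\delta_i$ kills $I^N$
by Lemma~\ref{comp}, we get $\delta_iu=0$. \qed

\section{Miscellaneous remarks.}

\subsection*{1.}
By Theorem~\ref{B}, the loop $L/D_{n+1}$ can be recovered from the ring
$\Z L/I^{2M}$ with its truncated comultiplication: it is the image of the
group-like elements in $\Z L/I^{n+1}$. Likewise, the group-like elements of
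$\varprojlim\Z L/I^n$ form the loop $\varprojlim L/D_n$, with no finiteness
assumption on $L$.

\subsection*{2.}
We defined primitivity through weights because over $\Z$ the graded ring need
not have a comultiplication. For the Klein four-group, with $x,y$ the classes
of the generators, $x^2y=xy^2$ in $\I_3$. The corresponding components in
$\I_2\otimes\I_1$ would be $x^2\otimes y$ and $y^2\otimes x$, which differ.

\subsection*{3.}
The least weight that can replace $2M$ in condition (a) lies between
$(\frac14+o(1))n^2$ and $(\frac12+o(1))n^2$. We have not determined the
constant. The factor of two is lost only in Lemma~\ref{ab}.

{\small\begin{thebibliography}{99}

\bibitem{Hartl} M.\ Hartl, {\em On Fox and augmentation quotients of semidirect
products}, arXiv:0707.0362.

\bibitem{Mostovoy} J.\ Mostovoy, {\em Nilpotency and dimension series for
loops}, Comm.\ Algebra {\bf 36} (2008); arXiv:math/0510161.

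\bibitem{MP} J.\ Mostovoy and J.M.\ P\'erez-Izquierdo, {\em Dimension
filtration on loops}, arXiv:math/0410516.

\bibitem{PV} I.B.S.\ Passi and L.R.\ Vermani, {\em The associated graded ring
of an integral group ring}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 82}
(1977), 25--33.

\bibitem{Quillen} D.\ Quillen, {\em On the associated graded ring of a group
ring}, J.\ Algebra {\bf 10} (1968), 411--418.

\bibitem{Reu} C.\ Reutenauer, Free Lie algebras, Oxford University Press, 1993.

\bibitem{Roby} N.\ Roby, {\em Lois polynomes et lois formelles en th\'eorie des
modules}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 80} (1963), 213--348.

\bibitem{T} A.\ Tursunbaev, {\em Plotkin's conjectures and the classification
of dimension quotients}, arXiv:2612.21283.

\end{thebibliography}}
\end{document}
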